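\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Stefan problem with small total heat]{Global stability and sharp decay for the classical Stefan problem with small total heat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the one-phase Stefan problem without surface tension, every domain at zero temperature is a steady state. We prove that every bounded $C^{1,\alpha}$ domain in $\R^d$ is stable under nonnegative temperatures that are small only in $L^1$. The solution is smooth for all positive times and converges to a domain with analytic boundary, at exactly the rate given by the first eigenvalue of that domain. No Taylor sign condition or compatibility condition is needed. The statement fails for $C^1$ domains. For small regular temperatures we also bound high norms of the boundary uniformly in time. The proof combines reflections, a blow-up argument, and a Legendre transform.
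\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem formulation}
A liquid at temperature $p(t,x)\ge0$ occupies a region $\Omega(t)\subset\R^d$ and melts the ice around it. With $\Gamma(t)=\g\Omega(t)$, the {\em classical Stefan problem} reads
\begin{subequations}\label{stefan}
\begin{alignat}{2}
p_t-\Delta p&=0&&\quad\text{in }\Omega(t),\\
\mathcal V(\Gamma(t))&=-\g_np&&\quad\text{on }\Gamma(t),\\
p&=0&&\quad\text{on }\Gamma(t),\\
p(0,\cdot)=p_0,\quad\Omega(0)&=\Omega_0.
\end{alignat}
\end{subequations}
Here $n$ is the outer unit normal and $\mathcal V$ the normal velocity. Weak solutions are global, but their boundaries may become singular. Had\v zi\'c and Shkoller \cite{HS1,HS2} showed that this does not happen when $p_0$ is non-degenerate and small in $H^6$, with a threshold that depends on the shape of $p_0$. We show that it suffices to make one number small, the {\em total heat}
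\[
m:=\int_{\Omega_0}p_0\,dx .
\]
Throughout, $0\le p_0\in L^1(\Omega_0)$ is extended by zero, and $m>0$.

\subsection{The initial domain and the dimension}
The dimension $d\ge2$ is arbitrary, and $\Omega_0$ is a bounded connected Lipschitz domain with boundary $\Gamma_0$. We measure its flatness by a nondecreasing function $\omega$: for each $z\in\Gamma_0$ there is a unit vector $N=N(z)$ such that, for all $\rho>0$,
\begin{equation}\label{flat}
B_\rho(z)\cap\{(x-z)\cdot N<-\rho\omega(\rho)\}\subset B_\rho(z)\cap\Omega_0\subset\{(x-z)\cdot N\le\rho\omega(\rho)\}.
\end{equation}
We work under either of two hypotheses, in which $\ell>0$ is a length.
\begin{itemize}
\item[(A)] $\omega(\rho)=(\rho/\ell)^\alpha$ for some $\alpha\in(0,1]$.
\item[(B)] $p_0\le M$ and $\omega(\ell)\le\delta(d,M)$, with $\delta$ from Proposition~\ref{criterion}.
\end{itemize}
Every bounded $C^{1,\alpha}$ domain satisfies (A) for some $\ell$. Hypothesis (B) covers bounded temperatures on $C^1$ domains, and on domains with a small local Lipschitz constant.

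\subsection{Notation}
We write $L=\g_t-\Delta$, $x=(x',x_d)$, $\R^d_\pm=\{\pm x_d>0\}$, and
\[
Q_\rho(t_0,x_0)=(t_0-\rho^2,t_0]\times B_\rho(x_0).
\]
The heat kernel is $G(t,x)$. A function $u$ is subcaloric if $Lu\le0$ in distributions, and supercaloric if $Lu\ge0$. We write $X\lesssim Y$ for $X\le CY$. In Sections~\ref{s:apriori}--\ref{s:global} the constant $C$ depends only on $d$.

\subsection{Weak solutions}
Following Duvaut \cite{Du}, set $w(t,x)=\int_0^tp(s,x)\,ds$. A {\em weak solution} of \eqref{stefan} is a function $0\le p\in C([0,\infty);L^1(\R^d))$ such that
\begin{equation}\label{obst}
Lw=p_0-\one_{D(t)}\quad\text{in }(0,\infty)\times\R^d,\qquad D(t):=\{w(t)>0\}\setminus\Omega_0 .
\end{equation}
Classical solutions are weak solutions. The following facts are standard, for any bounded open set $\Omega_0$. See \cite{FK,Fr} for bounded data and \cite{CF,CE} for continuity; integrable data are reached through the increasing approximation $\min(p_0,j)$ and $L^1$ contraction.

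There is a unique weak solution. It is continuous and subcaloric for $t>0$, and
\begin{equation}\label{pbound}
p(t)\le e^{t\Delta}p_0\le\min\{\|p_0\|_{L^\infty},\,m(4\pi t)^{-d/2}\}.
\end{equation}
The sets $\Omega(t):=\{p(t)>0\}=\{w(t)>0\}$ increase with $t>0$. By \eqref{obst}, $p$ is caloric in $\{p>0\}$ and in $(0,\infty)\times\Omega_0$, and for each $t>0$
\begin{equation}\label{ell}
\Delta w(t)=p(t)+\one_{D(t)}-p_0 .
\end{equation}
We extend $w$ and $p$ by zero to $t<0$. Outside $\overline\Omega_0$ we then have $Lw=-\one_{\{w>0\}}$, and $w$, $\nabla w$ are continuous there. Finally, we put
\[
w(\infty)=w_\infty=\sup_tw(t),\qquad\Omega(\infty)=\Omega_\infty=\{w_\infty>0\},\qquad\Gamma(\infty)=\Gamma_\infty=\g\Omega_\infty .
\]

\subsection{Main results}
\begin{theorem}\label{main}
Assume {\rm(A)} or {\rm(B)}. There is an $\epsilon_0>0$, depending only on $(d,\alpha)$ or on $(d,M)$ respectively, such that the following holds whenever
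\begin{equation}\label{small}
m\le\epsilon_0\,\ell^d .
\end{equation}
\begin{itemize}
\item[(i)] The solution is classical for all $t>0$. That is, $\Gamma(t)$ is a $C^\infty$ family of compact hypersurfaces, $p$ is $C^\infty$ up to $\Gamma(t)$, and {\rm(\ref{stefan}a--c)} hold pointwise.
\item[(ii)] $\Omega_\infty$ is connected, has real-analytic boundary and volume $|\Omega_0|+m$, and for $0<t\le\infty$
\[
\overline\Omega_0\subset\Omega(t)\subset\{\dist(\cdot,\Omega_0)\le C_d\,m^{1/d}\}.
\]
If {\rm(A)} holds with $\alpha=1$, then $\Gamma(t)=\{z+h(t,z)N(z):z\in\Gamma_0\}$ with $0<h\le C_d\,m^{1/d}$.
\item[(iii)] Let $\lambda$ and $\varphi>0$ be the first Dirichlet eigenvalue and eigenfunction of $\Omega_\infty$, and let $n_\infty$ be its outer normal. Then
\begin{equation}\label{decay}
p(t)\le m(4\pi s)^{-d/2}e^{-\lambda(t-s)},\qquad0<s\le t .
\end{equation}
For large $t$ we have $\Gamma(t)=\{y-\zeta(t,y)n_\infty(y):y\in\Gamma_\infty\}$. There is a constant $c_*>0$ such that, for every $k$, as $t\to\infty$,
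\[
\|e^{\lambda t}p(t)-c_*\varphi\|_{C^k(\overline{\Omega(t)})}+\big\|e^{\lambda t}\zeta(t)-c_*\lambda^{-1}|\nabla\varphi|\big\|_{C^k(\Gamma_\infty)}\longrightarrow0 .
\]
\end{itemize}
\end{theorem}

When the data are small in a stronger norm, so is the height function.

\begin{theorem}\label{high}
Let $\Omega_0$ be of class $C^\infty$, let $k\ge1$ and $0<\beta<1$. There are $\epsilon_1,C>0$, depending only on $\Omega_0,k,\beta$, with the following property. If $p_0=0$ on $\Gamma_0$ and $\epsilon:=\|p_0\|_{C^{k,\beta}(\overline\Omega_0)}\le\epsilon_1$, then Theorem~\ref{main} applies and
\[
\sup_{t\ge0}\|h(t)\|_{C^{k+1,\beta}(\Gamma_0)}\le C\epsilon,\qquad
\|p(t)\|_{C^{k+1,\beta}(\overline{\Omega(t)})}\le Cme^{-\lambda t}\quad\text{for }t\ge1 .
\]
\end{theorem}

\begin{remark}
The theorems of \cite{HS1,HS2} assume a quantitative Taylor sign condition and two higher-order compatibility conditions. They also require an $H^6$-level energy to be smaller than a multiple of $1/F(K)$, where $K=\|p_0\|_{H^4}/\|p_0\|_{L^2}$ and $F(K)\ge K^{CK^2}$. Theorem~\ref{main} replaces all of these assumptions by \eqref{small}.

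For $d=2$, Theorem~\ref{high} with $k=3$, $\beta=3/4$ gives $\sup_t\|h(t)\|_{H^{4.5}}\lesssim\|p_0\|_{H^5}$. The same norm of $h$ is bounded in \cite{HS1,HS2}; here the bound is linear in the data and does not involve $K$. We do not estimate the weighted energy of those papers, which is in general infinite for our data.
\end{remark}

\begin{remark}
Let $\Omega_0$ be the unit disk, with first eigenvalue $\lambda_1$. The Faber--Krahn inequality and (ii) give $\lambda_1\pi/(\pi+m)\le\lambda<\lambda_1$. Thus (iii) identifies the exponent $2\lambda_1-O(\epsilon_0)$ of \cite{HS1} as exactly $2\lambda$.
\end{remark}

\begin{remark}
Section~\ref{s:sharp} shows that $C^{1,\alpha}$ cannot be relaxed to $C^1$ in case (A), that some smallness is necessary, and that the power $m^{1/d}$ is optimal. The constant $\epsilon_0$ comes from a compactness argument and is not explicit.
\end{remark}

\subsection{A brief history of prior results}
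\textsc{Caffarelli} \cite{Ca77} and \textsc{Kinderlehrer \& Nirenberg} \cite{KN} proved that the free boundary is smooth wherever the ice has positive density. The remaining singular set was analyzed by \textsc{Figalli, Ros-Oton \& Serra} \cite{FRS}. Radial singularities were studied by \textsc{Had\v zi\'c \& Rapha\"el} \cite{HR} and \textsc{Kriventsov \& Weiss} \cite{KW}.

\textsc{Choi \& Kim} \cite{CK} proved smoothness for a short time when $\Gamma_0$ has a small Lipschitz constant and $p_0$ obeys a growth condition at $\Gamma_0$. \textsc{De Silva, Forcillo \& Savin} \cite{DFS} proved that flat free boundaries are smooth when the temperature is non-degenerate.

\textsc{Daskalopoulos \& Lee} \cite{DL} studied global smooth solutions with log-concave data. \textsc{Du, Matano \& Wang} \cite{DMW} used moving planes to show that the free boundary is smooth outside the closed convex hull of $\Omega_0$; see \textsc{Gustafsson \& Sakai} \cite{GS} for the elliptic counterpart. For convex $\Omega_0$, part (i) is therefore essentially known, with no smallness assumption. For other domains, part of $\Gamma(t)$ lies inside the convex hull, where those results give no information. It is also known that weak solutions converge to a state given by an elliptic obstacle problem; see the discussion in \cite{BCQ}.

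The closest works are those of \textsc{Had\v zi\'c \& Shkoller}, on nearly spherical domains \cite{HS1} and on general smooth domains \cite{HS2}. With \textsc{Navarro} they also treated the two-phase problem \cite{HNS}, which we do not consider.

\subsection{Methodology and outline of the paper}
We start from the global weak solution and show that the ice contains a cone at each free boundary point.

\subsubsection*{Reflection after blow-up}
At the scale of the distance from such a point to $\Omega_0$, the initial domain resembles a half-space. Moving planes then apply to the blow-up limit, provided that liquid does not arrive from the side of the ice. We exclude this at one large scale and carry the information down to the smallest one.

\subsubsection*{Unbounded temperatures}
Under (A) the temperature is unbounded as $t\to0$. Very close to $\Omega_0$, we recover a bound from the presence of ice. Farther out, we reflect across planes moving at constant speed, as in the classical method of images. This gives a quantitative monotonicity that absorbs the errors due to the distant part of $\Omega_0$.

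\subsubsection*{Fixing the domain}
For the high norms we use a global version of the partial Legendre transform of \cite{KN}. Since it acts on $w$, whose Hessian on $\Gamma(t)$ is $n\otimes n$, the decaying weight $-\g_np$ never appears.

\subsubsection*{Plan of the paper}
Section~\ref{s:apriori} contains a priori bounds and Section~\ref{s:local} a local regularity criterion. Parts (i) and (ii) are proved in Section~\ref{s:global}. Part (iii) and Theorem~\ref{high} are proved in Section~\ref{s:decay}. Section~\ref{s:sharp} treats sharpness.

\section{A priori bounds}\label{s:apriori}
We shall use the local maximum principle: if $v\ge0$ is subcaloric, then
\begin{equation}\label{lmp}
\sup_{Q_{\rho/2}}v\lesssim\rho^{-d-2}\iint_{Q_\rho}v .
\end{equation}

\subsection{Confinement of the liquid}
We first recall the usual non-degeneracy estimate \cite{Ca98}.

\begin{lemma}\label{nondeg}
Let $W\ge0$ be continuous and subharmonic in $B_\rho(x)$, with $\Delta W\ge1$ in $\{W>0\}$ and $W(x)>0$. Then $\sup_{B_\rho(x)}W\ge\rho^2/(2d)$ and $\int_{B_\rho(x)}W\ge c_1\rho^{d+2}$, where $c_1=c_1(d)>0$.
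\end{lemma}
\begin{proof}
Apply the maximum principle to $W-|\cdot-x|^2/(2d)$ in $\{W>0\}\cap B_\sigma(x)$, for $\sigma<\rho$. It gives $y\in\g B_\sigma(x)$ with $W(y)\ge\sigma^2/(2d)$. For the integral, take $\sigma=\rho/2$ and average over $B_{\rho/2}(y)$.
\end{proof}

\begin{lemma}\label{confine}
Let $0<t\le\infty$. If a ball $B$ of radius $\rho$ satisfies $|B\setminus\Omega_0|\ge|B|/3$ and $|B|\ge12m$, then
\begin{equation}\label{L1}
\int_Bw(t)\lesssim m\rho^2 .
\end{equation}
Every point of $\Omega(t)$ is within $C_d\,m^{1/d}$ of $\Omega_0$. Moreover $|D(\infty)|=m$, $-\Delta w_\infty=p_0-\one_{D(\infty)}$, and $w(t)\to w_\infty$ in $C^1_{\rm loc}(\R^d\setminus\overline\Omega_0)$.
\end{lemma}
\begin{proof}
Let $t<\infty$. Integrating \eqref{ell} gives $\int p(t)+|D(t)|=m$, so $\|\Delta w(t)\|_{L^1}\le2m$. Since $|\nabla w|\lesssim|x|^{1-d}*|\Delta w|$, we get $\int_B|\nabla w(t)|\lesssim m\rho$. As $w(t)$ vanishes on at least a quarter of $B$, the Poincar\'e inequality yields \eqref{L1}.

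Let $x\in\Omega(t)$ have distance $r>0$ from $\Omega_0$. Either $|B_r|<12m$, or Lemma~\ref{nondeg} and \eqref{L1} give $r^{d+2}\lesssim mr^2$. In both cases $r\lesssim m^{1/d}$.

These bounds pass to $t=\infty$ by monotone convergence. By \eqref{pbound} and confinement, $p(t)\to0$ in $L^1$, which gives the volume and the equation. Outside $\overline\Omega_0$, $\Delta w(t)$ is bounded uniformly for $t\ge1$, which gives the $C^1_{\rm loc}$ convergence.
\end{proof}

\subsection{The temperature near the ice}
\begin{lemma}\label{cool}
Let $0<t_0<\infty$, $w(t_0,x_0)=0$ and $0<\rho\le\sqrt{t_0}/2$. For $0<\theta\le1$ and $j\ge1$,
\begin{gather}
\int_{B_\rho(x_0)}w(t_0-\theta\rho^2)\le C_{d,\theta}\,\rho^{d+2},\label{past}\\
\sup_{Q_\rho(t_0,x_0)}p\le C_{d,j}\Big(1+(\rho/\sqrt{t_0})^j\,m\,t_0^{-d/2}\Big).\label{cold}
\end{gather}
\end{lemma}
\begin{proof}
For $\tau>0$, the function $\int_\tau^tp\,ds$ is bounded and continuous on $[\tau,t_0]\times\R^d$. Applying $L$ to it gives $p(\tau)-\one_{D(t)\setminus D(\tau)}\ge-1$. We use Duhamel's formula at $(t_0,x_0)$ and let $\tau\to0$, obtaining
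\[
\int G(\sigma,x-x_0)\,w(t_0-\sigma,x)\,dx\le\sigma,\qquad0<\sigma<t_0 .
\]
The choice $\sigma=\theta\rho^2$ proves \eqref{past}.

Let $P(\rho)$ be the left side of \eqref{cold}. Apply \eqref{lmp} to $p=w_t$ and split the time integral at $t_0-\theta\rho^2$. Then \eqref{past} gives $P(\rho/2)\lesssim C_{d,\theta}+\theta P(\rho)$. Choose $\theta$ so that $P(\rho/2)\le C+2^{-j}P(\rho)$, and iterate from $P(\sqrt{t_0}/2)\lesssim mt_0^{-d/2}$.
\end{proof}

\subsection{A Hopf-type inequality}
Fix $\kappa_0\in(0,1)$ such that the cone $\Sigma=\{x_d<-\kappa_0|x|\}$ carries a positive harmonic function $H$ that is homogeneous of degree $3/2$ and vanishes on $\g\Sigma$.

\begin{lemma}\label{hopf}
Let $O$ be a connected open set containing all points of $\overline\Sigma\setminus\{0\}$ near $0$. Let $u\ge0$ be supercaloric in $(t_1,t_2)\times O$, with $\sup_t\int_{B_\rho\cap O}u(t)=O(\rho^{d+2})$ as $\rho\to0$. Then $u=0$.
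\end{lemma}
\begin{proof}
Otherwise, by the strong minimum principle, the lower semicontinuous representative of $u$ is positive on $[s,t_2)\times O$ for some $s<t_2$. For small $\varrho$, consider
\[
\psi=H(x)\big(|x|^2-\varrho^2+(2d+6)(t-s)\big)\quad\text{in }(s,s+2\varrho^2)\times(\Sigma\cap B_\varrho).
\]
This function is caloric, and it is nonpositive at $t=s$ and on $\g\Sigma$. On the rest of the parabolic boundary, $u$ has a positive lower bound. Hence $u\ge c\psi$ for some $c>0$. For $s+\varrho^2<t<s+2\varrho^2$ this gives $\int_{B_\rho\cap O}u(t)\ge c'\rho^{d+3/2}$, a contradiction.
\end{proof}

\begin{corollary}\label{nowait}
If $\omega(\rho)<\kappa_0$ for some $\rho>0$, then $\overline\Omega_0\subset\Omega(t_0)$ for all $t_0>0$.
\end{corollary}
\begin{proof}
The strong maximum principle gives $p>0$ in $(0,\infty)\times\Omega_0$. Suppose that $w(t_0,z)=0$ for some $z\in\Gamma_0$, and take $z=0$, $N(z)=e_d$. By \eqref{flat}, \eqref{past} and $w_t\ge0$, Lemma~\ref{hopf} applies to $w$ in $(0,t_0/2)\times\Omega_0$. So $w=0$ there, which is absurd.
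\end{proof}

\section{Reflection and the local regularity criterion}\label{s:local}

\subsection{Good configurations}
We quote the following theorem from \cite{Ca77,KN}; see also \cite[Section 3]{FRS}.

\begin{theorem}[Caffarelli, Kinderlehrer--Nirenberg]\label{CKN}
Let $0<t_0\le\infty$ and $x_0\in\Gamma(t_0)\setminus\overline\Omega_0$. Suppose that $\{w(t_0)=0\}$ has positive density at $x_0$. If $t_0<\infty$, then near $(t_0,x_0)$ and after a rotation, $\{w>0\}=\{x_d<\psi(t,x')\}$ with $\psi\in C^\infty$, and $w$ is $C^\infty$ up to the boundary of this set. If $t_0=\infty$, the same holds for $w_\infty$, with $\psi=\psi(x')$ real-analytic.
\end{theorem}

\begin{definition}
A {\em configuration} consists of a time $0<t_0\le\infty$, a point $x_0\in\Gamma(t_0)\setminus\overline\Omega_0$, and a point $z\in\Gamma_0$ nearest to $x_0$. We set
\[
r=|x_0-z|,\qquad S(\rho)=\rho^{-d-2}\int_{B_\rho(z)}w(t_0).
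\]
The configuration is {\em good} if there are neighborhoods of $x_0$ and of $N(z)$ such that $e\cdot\nabla w(t_0,x)\le0$ for all $x$ in the first and all $e$ in the second. When $t_0=\infty$, statements about cylinders refer to the time-independent pair $w=w_\infty$, $p=0$.
\end{definition}

In a good configuration, $\{w(t_0)=0\}$ contains a truncated open cone with vertex $x_0$ and axis $N(z)$. Hence Theorem~\ref{CKN} applies, and $n\cdot N(z)>0$ at $x_0$.

The next lemma is a well-known device of Alt and Caffarelli \cite{Alt,Ca98}. Put $c_2=1/(8d+4)$.

\begin{lemma}\label{improve}
Let $0<\varrho<r$ and $e\in\R^d$. If $e\cdot\nabla w+w\le c_2\varrho^2$ in $Q_\varrho(t_0,x_0)$, then $e\cdot\nabla w(t_0)\le0$ in $B_{\varrho/2}(x_0)$. In particular, the configuration is good if, for some $K>0$,
\begin{equation}\label{test}
\sup_{Q_\varrho(t_0,x_0)}\big(K\,N(z)\cdot\nabla w+w\big)<c_2\varrho^2 .
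\end{equation}
\end{lemma}
\begin{proof}
Let $y\in B_{\varrho/2}(x_0)$. Since $\nabla w=0$ where $w=0$, we may assume $w(t_0,y)>0$. The function
\[
e\cdot\nabla w+w-\frac{|x-y|^2+t_0-t}{2d+1}
\]
is caloric in $\{w>0\}\cap Q_{\varrho/2}(t_0,y)$. It is nonpositive where $w=0$ and on the parabolic boundary of the cylinder. So it is nonpositive at $(t_0,y)$. For the last claim, note that the strict inequality \eqref{test} persists when $KN(z)$ is replaced by a nearby vector.
\end{proof}

\subsection{Reflection across a moving plane}
\begin{lemma}\label{reflect}
Let $I$ be an open interval, and let $0\le W\in L^1_{\rm loc}(I\times\R^d)$ satisfy $LW\ge-1$. Suppose that in $\{x_d>b\}$ the function $W$ is continuous and $LW=-1$ wherever $W>0$. Let $\sigma(t)=\sigma_0+ct>b$ on $I$, with $c\ge0$, and set
\[
W^*(t,x)=e^{-c(x_d-\sigma(t))}\,W\big(t,x',2\sigma(t)-x_d\big).
\]
Then $v=(W-W^*)_+\one_{\{x_d>\sigma(t)\}}$ is subcaloric in $I\times\R^d$.
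\end{lemma}
\begin{proof}
The exponential factor is caloric and the first-order terms cancel, so
\[
LW^*=e^{-c(x_d-\sigma)}(LW)(t,x',2\sigma-x_d)\ge-1\quad\text{for }x_d>\sigma .
\]
Thus $W-W^*$ is subcaloric in the open set $\{x_d>\sigma,\ W>0\}$, and so is $(v-\varepsilon)_+$ for each $\varepsilon>0$. Near every other point $(v-\varepsilon)_+$ vanishes. Indeed $0\le v\le W$, while near the plane both $W$ and $W^*$ are continuous, and they agree on it. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Blow-up limits}
\begin{lemma}\label{blowup}
Consider a sequence of initial data and configurations $(t_k,x_k,z_k)$, in coordinates where $z_k=0$ and $N(z_k)=e_d$. Suppose that $r_k\le\rho_k$, $R_k/\rho_k\to\infty$, $\omega_k(R_k)\to0$, and $p_k\le M$ in $Q_{R_k}(t_k,x_k)$. Put
\[
W_k(t,x)=\rho_k^{-2}w_k(t_k+\rho_k^2t,\rho_kx),\qquad t\le0 .
\]
Along a subsequence, $x_k/\rho_k\to ae_d$ with $0\le a\le1$, and $W_k\to W$ in $C_{\rm loc}((-\infty,0];L^1_{\rm loc})$. Moreover $W_k$ and $\nabla W_k$ converge locally uniformly in $(-\infty,0]\times\R^d_+$. The limit satisfies:
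\begin{itemize}
\item[(a)] $W\ge0$, $W_t\ge0$ and $LW\ge-1$;
\item[(b)] in $\R^d_+$, $W(t)$ is subharmonic, and $LW=-1$ wherever $W>0$;
\item[(c)] if $a=0$, then $W=0$ in $(-\infty,0]\times\R^d_-$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{flat}, each compact subset of $\R^d_-$ eventually lies in the rescaled initial domain, and each compact subset of $\R^d_+$ eventually lies outside its closure. If $y$ is a limit of $x_k/\rho_k$, then $B_{|y|}(y)$ misses $\R^d_-$. So $y=ae_d$.

By \eqref{ell}, $\Delta W_k(t)\le1+M$ on any fixed bounded set, for large $k$. The function $W_k(0)$ is continuous at $x_k/\rho_k$ and vanishes there. The mean value inequality therefore gives, for fixed $\rho$ and large $k$,
\begin{equation}\label{quad}
\int_{B_\rho(x_k/\rho_k)}W_k(t)\le\int_{B_\rho(x_k/\rho_k)}W_k(0)\lesssim(1+M)\rho^{d+2}.
\end{equation}
Superharmonic functions that are bounded in $L^1_{\rm loc}$ are precompact there, and $0\le\g_tW_k\le M$. This gives the first convergence. On compact subsets of $\R^d_+$ we have $0\le\Delta W_k\le1+M$, so $W_k(t)$ is bounded in $C^{1,1/2}$. Interpolating with the bound on $\g_tW_k$ gives the second convergence.

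Properties (a) and (b) pass to the limit, as does $LW\ge0$ in $\R^d_-$. Then (c) follows from \eqref{quad} and Lemma~\ref{hopf}.
\end{proof}

\begin{lemma}\label{liouville}
There is an $\eta=\eta(d)>0$ with the following property. If such a limit satisfies $\int_{B_\rho}W(0)\le\eta\rho^{d+2}$ for all $\rho\ge1$, then for all $t\le0$
\[
W(t,x)\le W(t,x',-x_d)\ \text{ a.e.\ in }\R^d_+,\qquad\g_dW(t)<0\ \text{ in }\{W(t)>0\}\cap\R^d_+ .
\]
\end{lemma}
\begin{proof}
{\em Step 1. The liquid layer is thin.} Let $\kappa\in(0,1/4)$, to be chosen below, and take $\eta<c_1(\kappa/2)^{d+2}$. If $x\in B_\rho$ and $x_d\ge\kappa\rho$, then $B_{\kappa\rho}(x)\subset B_{2\rho}\cap\R^d_+$. By Lemma~\ref{nondeg},
\begin{equation}\label{thin}
W(t,x)=0\quad\text{whenever }\rho\ge1,\ x\in B_\rho,\ x_d\ge\kappa\rho,\ t\le0 .
\end{equation}

{\em Step 2. Moving planes.} Let $v$ be the function of Lemma~\ref{reflect} with $b=c=0$ and $\sigma_0>0$. Set $\mu(\rho)=\sup_{Q_\rho(0,0)}v$. Since $v\le W$, \eqref{lmp} gives $\mu(\rho)\lesssim\rho^2$ for $\rho\ge1$. By \eqref{thin}, it also gives $\mu(\rho/2)\le C_d\,\kappa\,\mu(\rho)$. Fix $\kappa$ with $C_d\,\kappa\le1/8$. Then
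\[
\mu(\rho)\le8^{-j}\mu(2^j\rho)\lesssim2^{-j}\rho^2\quad\text{for all }j,
\]
so $v=0$. As $\sigma_0>0$ is arbitrary, $\g_dW\le0$ in $\R^d_+$. Letting $\sigma_0\to0$ proves the first claim.

{\em Step 3. Strictness.} Suppose that $\g_dW(t,y)=0<W(t,y)$ for some $y\in\R^d_+$. By the strong maximum principle, $\g_dW(t)$ vanishes on the component of $\{W(t)>0\}\cap\R^d_+$ containing $y$. Then $W(t)$ is a positive constant on the ray $y+[0,\infty)e_d$, contrary to \eqref{thin}.
\end{proof}

\subsection{The criterion}
\begin{proposition}\label{criterion}
For each $M$ there is a $\delta=\delta(d,M)>0$ such that a configuration is good whenever, for some $R>0$,
\[
\omega(R)\le\delta,\qquad r\le\delta R,\qquad S(R)\le\delta,\qquad p\le M\ \text{ in }Q_R(t_0,x_0).
\]
\end{proposition}
We always take $\delta<\kappa_0$, and so small that $\omega(R)\le\delta$ implies $|B_R(z)\setminus\Omega_0|\ge|B_R|/3$.

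\begin{proof}
Suppose that a sequence of configurations, none of them good, satisfies the hypotheses with $\delta_k\to0$. Let $\rho_k$ be the least $\rho\in[r_k,R_k]$ such that $S_k\le\eta$ on $[\rho,R_k]$. Either $\rho_k=r_k$ or $S_k(\rho_k)=\eta$. Since $S_k(\rho)\le\delta_k(R_k/\rho)^{d+2}$, we have $\rho_k/R_k\to0$. Lemma~\ref{blowup} thus gives a limit $W$, to which Lemma~\ref{liouville} applies.

Suppose that $a=0$. Then $\rho_k>r_k$ for large $k$, so $\int_{B_1}W(0)=\eta$. But $W=0$ in $\R^d_-$ by (c), and then $W=0$ in $\R^d_+$ by Lemma~\ref{liouville}. Therefore $a>0$.

Let $\varrho=a/2$, and let $Q$ be the closure of $Q_{3a/4}(0,ae_d)$. We have $\g_dW\le0$ on $Q$, and $\g_dW$ has a negative upper bound on the compact set $Q\cap\{W\ge c_2\varrho^2/2\}$. Hence $K\g_dW+W\le c_2\varrho^2/2$ on $Q$ for some $K>0$. For large $k$, $W_k$ then satisfies \eqref{test} on $Q_\varrho(0,x_k/\rho_k)$. So the $k$-th configuration is good, a contradiction.
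\end{proof}

\section{Classical solutions for all time and nonlinear stability}\label{s:global}
The scaling $p(\ell^2t,\ell x)$ preserves \eqref{stefan}, so in this section we take $\ell=1$.

\subsection{Short times under hypothesis (A)}
\begin{lemma}\label{short}
Assume {\rm(A)} and $m\le\bar m$. There is a $\tau=\tau(d,\alpha,\bar m)>0$ such that every configuration with $t_0\le\tau$ is good.
\end{lemma}
\begin{proof}
Take $z=0$ and $N(z)=e_d$. Since $B_r(x_0)$ misses $\Omega_0$, \eqref{flat} forces $x_0=re_d$. We use four scales:
\[
b=t_0^{\frac12+\frac\alpha4},\qquad\rho=t_0^{\frac12+\frac\alpha8},\qquad R=t_0^{\frac12+\frac\alpha{16}},\qquad\Lambda=t_0^{\frac12-\frac\alpha8}.
\]
For small $t_0$ we have $b\ll\rho\ll R\ll\sqrt{t_0}\ll\Lambda$ and $\Lambda^{1+\alpha}\le b$.

{\em Step 1. Truncation.} Let $\tilde w$ solve \eqref{obst} with initial domain $\Omega_0\cap B_\Lambda$ and initial temperature $p_0\one_{B_\Lambda}$. By \eqref{flat}, this domain lies in $\{x_d\le b\}$. Since $(\one_{\{w>0\}}-\one_{\{\tilde w>0\}})(w-\tilde w)\ge0$, Kato's inequality gives
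\[
L|w-\tilde w|\le(1+p_0)\one_{\Omega_0\setminus B_\Lambda}.
\]
The distance from $x_0$ to $\Omega_0\setminus B_\Lambda$ is at least $\max(r,\Lambda-r)\ge\Lambda/2$, and $2\rho\le\Lambda/4$. Duhamel's formula now shows that, in $(0,t_0]\times B_{2\rho}(x_0)$,
\begin{equation}\label{err}
|w-\tilde w|\le\varepsilon:=C_d\,t_0(1+\bar m\Lambda^{-d})\exp\big(-t_0^{-\alpha/4}/128\big).
\end{equation}
As $t_0\to0$, $\varepsilon$ tends to zero faster than any power of $t_0$.

{\em Step 2. Reflection.} Apply Lemma~\ref{reflect} to $\tilde w$, with any $\sigma_0>b$ and $c\ge0$. By \eqref{pbound}, $\tilde w\le Ct$ in $\{x_d\ge\sigma_0\}$. So $v$ is a subcaloric function with $0\le v\le Ct$, and hence $v=0$. The choice $c=0$, $\sigma_0=2b$ gives
\begin{equation}\label{static}
\tilde w(t_0,x)\le\tilde w(t_0,x',4b-x_d)\quad\text{for a.e.\ $x$ with }x_d>2b .
\end{equation}
For general $c$, differentiating $\tilde w\le\tilde w^*$ at the plane gives $2\g_d\tilde w+c\tilde w\le0$ on $\{x_d=\sigma_0+ct\}$. Letting $\sigma_0\downarrow b$, we conclude that
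\begin{equation}\label{galilei}
2t\,\g_d\tilde w+(x_d-b)\tilde w\le0\quad\text{for }x_d>b,\ t>0 .
\end{equation}

{\em Step 3. The case $r\ge4b$.} In $Q_{2b}(t_0,x_0)$ we have $|L(w-\tilde w)|\le1$. Interior estimates on cylinders of radius $\sqrt\varepsilon$, with \eqref{err}, give $|\nabla(w-\tilde w)|\lesssim\sqrt\varepsilon$ in $Q_b(t_0,x_0)$. In that cylinder $x_d-b\ge2b$. So \eqref{galilei} yields $K\g_d\tilde w+\tilde w\le0$ with $K=t_0/b\le1$. Therefore $K\g_dw+w\lesssim\sqrt\varepsilon$, and \eqref{test} holds with $\varrho=b$ once $t_0$ is small.

{\em Step 4. The case $r<4b$.} Use \eqref{cold} with $j\alpha/16>d/2$. For small $t_0$ it gives $p\le M_0$ in $Q_R(t_0,x_0)$, where $M_0=M_0(d,\alpha)$.

We claim that $S(\rho)\to0$ as $t_0\to0$, uniformly over such configurations. Take any sequence of them with $t_0\to0$, and apply Lemma~\ref{blowup} with the radii $\rho$ and $R$. Since $r/\rho\to0$, we have $a=0$, so $W=0$ in $\R^d_-$. Since $b/\rho\to0$ and $\varepsilon/\rho^2\to0$, \eqref{err} and \eqref{static} give $W(0,x)\le W(0,x',-x_d)$ a.e.\ in $B_1\cap\R^d_+$. Hence $S(\rho)\to\int_{B_1}W(0)=0$ along a subsequence, which proves the claim.

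Proposition~\ref{criterion} now applies with radius $\rho$ and $M=M_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} (i) and (ii)}
The inclusions and the volume in (ii) follow from Corollary~\ref{nowait} and Lemma~\ref{confine}.

{\em Step 1. Every configuration is good.} Under (B) we have $p\le M$ everywhere. For small $m$, Lemma~\ref{confine} gives $r\lesssim m^{1/d}$ and $S(1)\lesssim m$. So Proposition~\ref{criterion} applies with $R=1$.

Under (A), let $\tau$ be given by Lemma~\ref{short} with $\bar m=1$. It remains to treat $\tau<t_0\le\infty$. Put $R=\min\{\sqrt\tau/2,\ \delta(d,1)^{1/\alpha}\}$. For small $m$, \eqref{pbound} and Lemma~\ref{confine} give
\[
\sup_{Q_R(t_0,x_0)}p\lesssim m\tau^{-d/2},\qquad r\lesssim m^{1/d},\qquad S(R)\lesssim mR^{-d}.
\]
Thus Proposition~\ref{criterion} applies with $M=1$ once $m\le\epsilon_0(d,\alpha)$.

{\em Step 2. Smoothness.} Let $(t_0,x_0)$ be a boundary point of $\{w>0\}$ in space-time, with $t_0>0$. Then $x_0\notin\overline\Omega_0$. Lemma~\ref{nondeg}, applied at nearby points of $\{w>0\}$, shows that $x_0\in\Gamma(t_0)$. By Step 1, Theorem~\ref{CKN} applies at every such point and at every point of $\Gamma_\infty$.

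On $\Gamma(t)$ we have $\nabla w=0$ and $\Delta w=1$, so $D^2w=n\otimes n$. Differentiating $\nabla w=0$ along the motion gives $\nabla p+\mathcal Vn=0$. This proves (i).

{\em Step 3. Geometry.} On a component of $\Omega_\infty$ not containing $\overline\Omega_0$, the function $w_\infty$ would be positive and subharmonic with zero boundary values. So $\Omega_\infty$ is connected.

Let $\alpha=1$. By \eqref{flat}, $z$ is the point of $\Gamma_0$ nearest to $z+\sigma N(z)$ for $0<\sigma<1/2$. For small $m$ these segments cover $\Gamma(t)$, and each starts inside $\Omega(t)$ and ends outside it. At every crossing $n\cdot N(z)>0$, so each segment crosses $\Gamma(t)$ exactly once. \qed

\section{Sharp decay and higher-order estimates}\label{s:decay}

\subsection{Fixing the domain}
Let $O$ be a smooth bounded domain. Let $s\in C^\infty(\R^d)$ vanish on $\g O$, with $\nabla s$ equal to the outer unit normal there. Choose a smooth vector field $\xi$, supported in a tubular neighborhood of $\g O$ and directed along the normal lines, with $\xi s=1$ near $\g O$. Denote its flow by $\Phi^\tau$. For $v(t)$ small in $C^2(\overline O)$, define $X$ and $u$ by
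\begin{equation}\label{leg}
X(y)=\Phi^{-\xi v(y)}(y),\qquad u\circ X=v-\tfrac12(\xi v)^2 .
\end{equation}
The map $X$ is a diffeomorphism onto its image, since it is $C^1$-close to the identity.

\begin{lemma}\label{legendre}
Let $v$ be $C^2$ in space and $C^1$ in time. Then
\[
(\xi u)\circ X=\xi v,\qquad u_t\circ X=v_t,\qquad(\Delta u)\circ X=\Delta v+\mathcal Q(y,\nabla v,D^2v),
\]
where $\mathcal Q$ is smooth and vanishes to second order at $(y,0,0)$. The function $U=u+s^2/2$ satisfies $U\circ X=v$ and $(\xi U)\circ X=0$ on $\g O$. The inverse of \eqref{leg} is
\begin{equation}\label{inv}
Y(x)=\Phi^{\xi u(x)}(x),\qquad v\circ Y=u+\tfrac12(\xi u)^2 .
\end{equation}
Both transforms preserve $C^{j,\beta}$ regularity for $j\ge2$.
\end{lemma}
\begin{proof}
By approximation we may take $v$ smooth. Put $\tau=-\xi v$, so that $DX=D\Phi^\tau(I+\xi\otimes d\tau)$. Differentiating \eqref{leg} gives
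\[
du\,D\Phi^\tau(I+\xi\otimes d\tau)=dv-\tau\,d\tau=dv\,(I+\xi\otimes d\tau).
\]
Hence $(\nabla u)\circ X=(D\Phi^\tau)^{-T}\nabla v$. This proves the first identity and the regularity statement. The right side is $\nabla v+O(|\nabla v|^2)$, and $DX=I+O(|\nabla v|+|D^2v|)$, so one more derivative gives the third identity. The second follows from $u_t\circ X-\tau\tau_t=v_t-\tau\tau_t$.

On $\g O$ we have $s\circ X=\tau$, which gives the claims about $U$. The same computation applied to \eqref{inv} gives $(\xi v)\circ Y=\xi u$, so the two transforms are inverse to each other.
\end{proof}

\subsection{Proof of Theorem~\ref{main} (iii)}
In this proof, implicit constants may depend on the solution.

{\em Step 1. The upper bound.} Since $p$ is subcaloric and vanishes outside $\Omega_\infty$, it lies below the Dirichlet heat flow of $p_0$ in $\Omega_\infty$. Write that semigroup at time $t$ as a product over the times $s/2$, $t-s$, $s/2$. This bounds its kernel by $(4\pi s)^{-d/2}e^{-\lambda(t-s)}$ and proves \eqref{decay}. It follows that
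\[
u:=w-w_\infty=-\int_t^\infty p=O(e^{-\lambda t}).
\]
The function $u$ is caloric in $\Omega(t)$ and smooth up to $\Gamma(t)$.

{\em Step 2. Convergence in $C^2$.} The sets $\Omega(t)$ exhaust $\Omega_\infty$, so $\Gamma(t)$ approaches $\Gamma_\infty$. For $x_0\in\Gamma(t_0)$, let $\nu$ be the value of $n_\infty$ at the nearest point of $\Gamma_\infty$. Take $\varrho$ small and then $t_0$ large. By Lemma~\ref{confine}, the function $\varrho^{-2}w(t_0+\varrho^2t,x_0+\varrho x)$ and its gradient are then as close as we wish on $Q_1$ to $W=\frac12(x\cdot\nu)_-^2$ and its gradient, uniformly in $x_0$.

Fix $\gamma>0$. For unit vectors $e$ with $e\cdot\nu\ge\gamma$, we have $\gamma^{-1}e\cdot\nabla W+W\le0$ in $B_1$. Lemma~\ref{improve} therefore gives $e\cdot n\ge0$ at $x_0$ for all such $e$, once $t_0$ is large. Since $\gamma$ is arbitrary, $n-\nu\to0$ uniformly.

Consequently $D^2u=n\otimes n-D^2w_\infty\to0$ uniformly on $\Gamma(t)$, and also $\nabla u\to0$ there. These derivatives are caloric and the domains are uniformly bounded. The maximum principle gives $\|u(t)\|_{C^2(\overline{\Omega(t)})}\to0$.

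{\em Step 3. Higher derivatives.} Take $O=\Omega_\infty$, and let $s$ equal $-\sqrt{2w_\infty}$ in $\Omega_\infty$ near $\Gamma_\infty$. This is smooth up to $\Gamma_\infty$, where $w_\infty=|\nabla w_\infty|=0$ and $D^2w_\infty=n_\infty\otimes n_\infty$.

By Step 2, $\Gamma(t)$ is a normal graph over $\Gamma_\infty$ for large $t$. The map $Y$ of \eqref{inv} is strictly monotone on each normal line, and $s\circ Y=s+\xi u=\xi w=0$ on $\Gamma(t)$. So $Y$ maps $\overline{\Omega(t)}$ diffeomorphically onto $\overline\Omega_\infty$. We obtain a smooth function $v$ with $\|v(t)\|_{C^2}\to0$ and
\begin{equation}\label{veq}
Lv=\mathcal Q(y,\nabla v,D^2v)\ \text{ in }\Omega_\infty,\qquad v=0\ \text{ on }\Gamma_\infty .
\end{equation}

Let $Z$ be $\g_t$ or a smooth vector field tangent to $\Gamma_\infty$. Then $Zv$ is bounded and vanishes on $\Gamma_\infty$. It solves a linear equation with bounded lower-order coefficients and right side, whose leading coefficients tend uniformly to the identity. The $W^{2,1}_q$ estimate for the heat equation \cite[Chapter IV]{LSU} is stable under such perturbations. With $q>d+2$ it bounds $Zv$ and $\nabla Zv$ in a parabolic H\"older norm, uniformly for large $t$.

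Solving \eqref{veq} for the second normal derivative now bounds all of $D^2v$ in that norm. Schauder estimates then bound all derivatives of $v$. Since $\mathcal Q(y,0,0)=0$, we may read \eqref{veq} as a homogeneous linear equation with uniformly smooth coefficients. At an interior extremum of $v$ we have $v=u\circ X$, so $\sup|v(t)|\lesssim e^{-\lambda t}$. Hence $\|v(t)\|_{C^k}\lesssim e^{-\lambda t}$ for every $k$.

{\em Step 4. The profile.} We now have $Lv=O(e^{-2\lambda t})$ in every $C^k$. By Duhamel's formula and the simplicity of $\lambda$, there is a number $c_*$ such that $e^{\lambda t}v\to-c_*\lambda^{-1}\varphi$ in $L^2$, and by interpolation in every $C^k$. Then $e^{\lambda t}v_t\to c_*\varphi$ as well. Both limits in (iii) follow, because in every $C^k$
\[
p\circ X=v_t,\qquad X=\mathrm{id}+O(e^{-\lambda t}),\qquad\zeta=\xi v+O(e^{-2\lambda t}).
\]

{\em Step 5. Positivity of $c_*$.} Choose $C_1$ so that $\theta(t)=C_1e^{-\lambda t}$ satisfies $\{\varphi\ge\theta(t)\}\subset\Omega(t)$ for large $t$. On this set put
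\[
\sigma=\varphi-\theta,\qquad\psi=b(t)(\sigma+K\theta\sigma^2),\qquad b'=-(\lambda+3K\theta)b,\quad b>0 .
\]
When $4\lambda\theta\le1$, a direct computation gives
\begin{align*}
b^{-1}L\psi&=-3K\theta(\sigma+K\theta\sigma^2)+2\lambda\theta(1+2K\theta\sigma)-2K\theta|\nabla\varphi|^2\\
&\le2\theta\big(\lambda-K(\sigma+|\nabla\varphi|^2)\big).
\end{align*}
By Hopf's lemma, $\varphi+|\nabla\varphi|^2$ has a positive lower bound. So $L\psi\le0$ for $t\ge T$, if $K$ and $T$ are large. Choose $b(T)$ so small that $\psi(T)\le p(T)$. Since $\psi=0$ where $\sigma=0$, comparison gives $\psi\le p$ for $t\ge T$. As $\theta$ is integrable, $b(t)\gtrsim e^{-\lambda t}$. Thus $c_*>0$. \qed

\subsection{Proof of Theorem~\ref{high}}
Here constants depend only on $\Omega_0,k,\beta$. Since $m\lesssim\epsilon$, Theorem~\ref{main} applies with $\alpha=1$.

{\em Step 1. Removing the jump across $\Gamma_0$.} Solve the Cauchy problem $\Delta g_0=1$, with $g_0=\g_Ng_0=0$ on $\Gamma_0$, as a formal power series in the normal variable. By Borel's lemma we obtain a function $s$ as above for $O=\Omega_0$, equal to $\pm\sqrt{2g_0}$ near $\Gamma_0$, such that $\Delta(s^2/2)-1$ vanishes to infinite order on $\Gamma_0$.

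In the same way, prescribe recursively the normal derivatives $\g_N^jg\in C^{k+2-j,\beta}(\Gamma_0)$ for $j\le k+2$, and extend. This gives $g$ with $\|g\|_{C^{k+2,\beta}(\overline\Omega_0)}\lesssim\epsilon$ and $g=|\nabla g|=0$ on $\Gamma_0$, such that all derivatives of $p_0-\Delta g$ up to order $k$ vanish on $\Gamma_0$. Set
\[
f=f_1+f_2,\qquad f_1=(p_0-\Delta g)\one_{\Omega_0},\qquad f_2=\big(\Delta(s^2/2)-1\big)\one_{\R^d\setminus\Omega_0}.
\]
Then $\|f_1\|_{C^{k,\beta}(\R^d)}\lesssim\epsilon$, and $f_2$ is smooth.

Let $v_0$ be the transform \eqref{inv} of $g$. The corresponding map $Y$ fixes $\Gamma_0$. So $v_0$ is defined on $\overline\Omega_0$, vanishes on $\Gamma_0$, and satisfies $\|v_0\|_{C^{k+2,\beta}}\lesssim\epsilon$. We shall solve
\begin{equation}\label{fix}
Lv=F[v]:=\mathcal Q(y,\nabla v,D^2v)+f\circ X,\qquad v|_{\Gamma_0}=0,\qquad v(0)=v_0 .
\end{equation}

{\em Step 2. The fixed point.} Fix finitely many smooth vector fields $Z_i$ that are tangent to $\Gamma_0$ and span its tangent spaces. On $[0,\infty)\times\overline\Omega_0$, with parabolic H\"older norms, define
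\[
\|v\|_{E}=\sum_{|\gamma|\le k}\|Z^\gamma v\|_{C^{2+\beta}},\qquad\|F\|_{E'}=\sum_{|\gamma|\le k}\|Z^\gamma F\|_{C^{\beta}} .
\]
Suppose that $\Delta v_0+F(0)=0$ on $\Gamma_0$. Then the solution of $Lv=F$ with the data in \eqref{fix} satisfies
\[
\|v\|_E\lesssim\|F\|_{E'}+\|v_0\|_{C^{k+2,\beta}} .
\]
For $\gamma=0$ this is the Schauder estimate \cite[Chapter IV]{LSU}, made uniform in time by the maximum principle. The other terms follow by induction, using difference quotients along the flows of the $Z_i$. These flows preserve the boundary condition, and $[\Delta,Z_i]$ has order two.

Let $\mathcal K=\{v:\ v(0)=v_0,\ \|v\|_E\le C_2\epsilon\}$. For $v\in\mathcal K$ we have $\Delta v_0+F[v](0)=p_0\circ X(0)$, which vanishes on $\Gamma_0$. Both $\mathcal Q$ and $f_2\circ X$ are smooth functions of $(y,\nabla v,D^2v)$ that vanish to second order at $(y,0,0)$. The map $X$ is Lipschitz for the parabolic distance, so the chain rule gives $\|f_1\circ X\|_{E'}\lesssim\epsilon$. Therefore
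\[
\|F[v]\|_{E'}\lesssim(C_2\epsilon)^2+\epsilon .
\]
For $C_2$ large and then $\epsilon$ small, the linear solution operator with right side $F[v]$ maps $\mathcal K$ into itself. The set $\mathcal K$ is convex and contains $v_0$. It is compact for locally uniform convergence of $v,\nabla v,D^2v,v_t$, and the operator is continuous for this topology by uniqueness in the linear problem. The Schauder--Tychonoff theorem gives a solution $v\in\mathcal K$ of \eqref{fix}.

{\em Step 3. Identification.} Let $O(t)=X(t,\Omega_0)$. By Lemma~\ref{legendre}, $Lu=f$ in $O(t)$, and $U=u+s^2/2$ vanishes together with its gradient on $\g O(t)$. The continuous function $u_t$ is caloric, vanishes on $\g O(t)$, and equals $p_0$ at $t=0$. Hence $u_t\ge0$.

Extend $U$ by zero outside $O(t)$. Near $\Gamma_0$ we have $\xi^2U=1+\xi^2u>0$ in $O(t)$, so there $O(t)=\{U(t)>0\}$. Since $U_t\ge0$, it follows that $O(t)\supset O(0)=\Omega_0$. The function $w=U-U(0)$ then satisfies $\{w(t)>0\}\setminus\Omega_0=O(t)\setminus\Omega_0$ and
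\[
Lw=\big(f-\Delta(s^2/2)\big)\one_{O(t)}+\Delta(g+s^2/2)\one_{\Omega_0}=p_0-\one_{O(t)\setminus\Omega_0}.
\]
By uniqueness, $w_t$ is the weak solution. Thus $\Omega(t)=O(t)$ and $p\circ X=v_t$.

{\em Step 4. Conclusion.} The height $h$ is a smooth function of $(z,\xi v)$ that vanishes when $\xi v=0$. Hence $\|h(t)\|_{C^{k+1,\beta}}\lesssim\|v\|_E\lesssim\epsilon$.

For $t\ge1/4$, Schauder estimates for \eqref{fix} bound $v$ in the parabolic space $C^{k+2+\beta}$. There $v_t$ solves a homogeneous linear Dirichlet problem with coefficients bounded in $C^{k-1+\beta}$. So for $t\ge1$ we have $\|v_t(t)\|_{C^{k+1,\beta}}\lesssim\sup_{[t-1/2,t]\times\R^d}p$. Now use \eqref{decay} with $s=1/2$, noting that $\lambda$ is at most the first eigenvalue of $\Omega_0$. \qed

\section{Sharpness of the hypotheses}\label{s:sharp}
Let $V(t)=\int_0^te^{s\Delta}p_0\,ds$. By \eqref{obst},
\begin{equation}\label{V}
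V-t\le w\le V .
\end{equation}
If $p_0$ is concentrated near $z\in\Gamma_0$, then $V(t,x)>t$ when $t=|x-z|^2=c_dm^{2/d}$, with $c_d$ small. So the power $m^{1/d}$ in Theorem~\ref{main} is optimal. If $\Omega_0$ is a spherical shell and $m$ is large, \eqref{V} shows that the cavity melts completely in finite time. So some smallness is necessary. Finally, $C^1$ regularity does not suffice.

\begin{proposition}
There is a bounded $C^1$ domain $\Omega_0\subset\R^d$ with the following property. For every $m>0$ there is a function $0\le p_0\in C_c^\infty(\Omega_0)$ of total heat $m$ such that $\Omega(T)$ fails to be a $C^1$ domain for some $T>0$.
\end{proposition}
\begin{proof}
Let $\Omega_0$ be symmetric under each reflection $x_i\mapsto-x_i$ with $i<d$, and equal to $\{x_d<|x'|\,|\log|x'||^{-1/4}\}$ near $0$. For small $a>0$ put
\[
A=|\log a|,\qquad b=\frac a{2A^{1/4}},\qquad\varrho=\frac{b^2}{100a},\qquad P_j=\frac{jb}2\,e_d\quad(j=1,2,3).
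\]
The balls $B_\varrho(\pm ae_1+be_d)$ lie in $\Omega_0$, and the balls $B_\varrho(P_j)$ lie outside $\overline\Omega_0$. Let $p_0$ have total heat $m$, the same symmetries, and support in the first two balls.

For $y\in\operatorname{supp}p_0$ and $x\in B_\varrho(P_1)\cup B_\varrho(P_3)$ we have
\[
|P_2-y|^2\le a^2+0.03\,b^2,\qquad|x-y|^2\ge a^2+0.2\,b^2 .
\]
Hence $V(t,x)\le e^{-b^2/(25t)}V(t,P_2)$. At $t_1=a^2/A$,
\[
V(t_1,P_2)\ge\tfrac12t_1\,m(4\pi t_1)^{-d/2}e^{-A}>2t_1
\]
for small $a$, whereas $V(t,P_2)=o(t)$ as $t\to0$. So $V(t_*,P_2)=2t_*$ for some $t_*\in(0,t_1)$.

By \eqref{V}, $P_2\in\Omega(t_*)$, while $w(t_*)\le2a^2e^{-\sqrt A/100}$ on $B_\varrho(P_1)\cup B_\varrho(P_3)$. For small $a$ this bound is less than $\varrho^2/(8d)$. By Lemma~\ref{nondeg}, $w(t_*)$ vanishes near $P_1$ and $P_3$.

Let $T$ be the infimum of the times at which $\Omega(t)$ meets the segment $J=[P_1,P_3]$. Then $T<t_*$, and $\Omega(T)$ misses $J$. Lemma~\ref{nondeg} shows that $T>0$ and that $\Gamma(T)$ contains an interior point of $J$. If $\Omega(T)$ were $C^1$, symmetry would force its normal at that point to be $\pm e_d$. Then $J$ would enter $\Omega(T)$, a contradiction.
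\end{proof}

\end{document}
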